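\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\Br}{\operatorname{Br}}

\begin{document}

\title[Restriction to curves with vanishing torsion]{A short proof of the Bak--Oberlin--Seeger restriction theorem for curves with vanishing torsion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a two-page proof of the sharp affine arclength restriction theorem of Bak, Oberlin and Seeger for the curves $(t,\dots,t^{d-1}/(d-1)!,\phi(t))$ with $\phi^{(d)}$ nonnegative and nondecreasing. The proof cuts the function into pieces of equal mass and never changes the curve. It does not need their mean value hypothesis on $\phi^{(d)}$, so the constant is independent of $\phi$. A variant gives the endpoint estimate that they left open. Their theorem for the unweighted measure follows.
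\end{abstract}

\maketitle

\section{Introduction}

Fix $d\ge2$ and put $D=d(d+1)/2$. Throughout, $-\infty\le a<b\le\infty$, and $\phi\in C^d(a,b)$ is a real function such that \emph{$\phi^{(d)}$ is nonnegative and nondecreasing}. Set
\[
\gamma(t)=\Big(t,\frac{t^2}{2},\dots,\frac{t^{d-1}}{(d-1)!},\phi(t)\Big),
\qquad w=(\phi^{(d)})^{1/D},\qquad d\mu=w\,dt .
\]
Thus $\mu$ is affine arclength measure. Restriction estimates are stated for Schwartz functions $g$ and extend by density.

\begin{theorem}\label{main}
If $1\le P<1+1/D$ and $Q=P'/D$, then
\[
\|\widehat g\circ\gamma\|_{L^Q(\mu)}\le C(d,P)\,\|g\|_{L^P(\R^d)} .
\]
\end{theorem}

The main theorem of Bak, Oberlin and Seeger \cite[Theorem 1.1]{BOS2} is this estimate with constant $C(d,P)A^{1-1/P}$, under the additional hypothesis
\begin{equation}\label{mean}
\Big(\prod_{j=1}^d\phi^{(d)}(s_j)\Big)^{1/d}\le A\,\phi^{(d)}\Big(\frac{s_1+\dots+s_d}{d}\Big),
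\qquad s_1,\dots,s_d\in(a,b).
\end{equation}
They also assume that $a\ge0$ and that $\phi',\dots,\phi^{(d-1)}$ are nonnegative and nondecreasing. Taking the $s_j$ equal shows that $A\ge1$ unless $\mu=0$. So Theorem~\ref{main} contains their theorem, including its dependence on $A$.

The whole proof of Theorem~\ref{main} is in Section~\ref{s:main}. Sections~\ref{s:end} and~\ref{s:eucl} prove two supplements.

\begin{theorem}\label{end}
If $d\ge3$ and $P=1+1/D$, then
$\|\widehat g\circ\gamma\|_{L^P(\mu)}\le C(d)\|g\|_{L^{P,1}(\R^d)}$.
\end{theorem}

\begin{theorem}\label{eucl}
Let $(a,b)$ be bounded and $0<\alpha\le1/D$, with $\alpha<1/3$ if $d=2$. Suppose that
\begin{equation}\label{box}
|\{t:\gamma(t)\in\Pi\}|\le B|\Pi|^\alpha\quad\text{for all parallelepipeds }\Pi\subset\R^d .
\end{equation}
Then
\[
\|\widehat g\circ\gamma\|_{L^{1+\alpha}(dt)}\le C(d,\alpha)B^{1/(1+\alpha)}\|g\|_{L^{1+\alpha,1}(\R^d)} .
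\]
If $\alpha<1/D$, then $L^{1+\alpha,1}$ can be replaced by $L^{1+\alpha}$. Conversely, if $\|\widehat g\circ\gamma\|_{L^Q(dt)}\le C_0^{1/Q}\|g\|_{L^P}$ for some $1<P<\infty$ and $Q=\alpha P'$, then \eqref{box} holds with $B=C(d,P)C_0$.
\end{theorem}

Apart from the strong type bound, Theorem~\ref{eucl} is \cite[Theorem 1.2]{BOS2}.

\subsection*{Previous results}
Drury \cite{D} obtained the range of Theorem~\ref{main} for nondegenerate curves, using his method of offspring curves. The endpoint for those curves is in \cite{BOS1}. For $d=2$, Theorem~\ref{main} is due to Sj\"olin \cite{Sj}; see also Oberlin's short argument \cite{O1}. For $d\ge3$, Oberlin \cite{O2} removed \eqref{mean} in the smaller range $P'>d(d+2)/2$, assuming that $\phi$ has positive derivatives up to order $d+2$.

The affine endpoint estimate is known for monomial curves and for polynomial $\phi$ \cite{BOS3}. Stovall \cite{St} obtained the open range for all polynomial curves. Chen, Fan and Wang \cite{CFW} treated arbitrary smooth $\phi$ on a compact interval, either off the critical line $Q=P'/D$ or with extra damping. Like \cite{BOS2}, these three papers rely on offspring curves. Ham and Lee \cite{HL} avoided offspring curves by using the Bourgain--Guth method \cite{BG}. Their results concern curves of finite type and exclude the critical line. For $d\ge3$ I know of no proof of \cite[Theorem 1.1]{BOS2} other than the original one.

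\subsection*{What is new}
The main contribution is the proof of Theorem~\ref{main}. The proof in \cite{BOS2} needs a class of curves closed under taking offspring and a lower bound for a recursively defined Jacobian kernel. It then uses analytic interpolation of weighted mixed norms, the Vandermonde inequality of Drury and Marshall \cite{DM}, and Christ's multilinear interpolation trick. None of these appears here, and there is no rescaling. Besides calculus and H\"older's inequality, we use only Plancherel's theorem and Marcinkiewicz interpolation.

The removal of \eqref{mean} in the full range and Theorem~\ref{end} answer two questions asked in the introduction of \cite{BOS2}. To my knowledge both answers are new for $d\ge3$, as is the strong type bound of Theorem~\ref{eucl} in this generality.

Three ideas are borrowed. Applying Plancherel's theorem to a $d$-fold product goes back, for space curves, to Prestini \cite{P} and Christ \cite{Ch}. The splitting \eqref{split} below is a simple form of the broad--narrow dichotomy of \cite{BG,HL}. Partitions of equal mass are familiar from Christ and Kiselev \cite{CK}. Our observation is that, with such partitions, the broad--narrow induction closes exactly on the critical line, for one fixed curve.

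We use the Marcinkiewicz theorem in the following form \cite[Chapter V, \S3]{SW}. Let a linear operator have restricted weak types $(p_0,q_0)$ and $(p_1,q_1)$, with all exponents in $(1,\infty)$, $p_0\ne p_1$ and $q_0\ne q_1$. Then it maps $L^p$ to $L^{q,p}$ whenever $(1/p,1/q)$ lies on the open segment joining the points $(1/p_i,1/q_i)$. The bound depends only on the exponents and the two given bounds. Recall that $L^{q,p}\subset L^q$ if $p\le q$.

\section{Proof of Theorem \ref{main}}\label{s:main}

The set $\{w>0\}$ is an interval. By monotone convergence it suffices to work on a compact interval $I$ on which $w>0$, with bounds independent of $I$. For bounded $f$ on $I$, write $\|f\|_p=\|f\|_{L^p(\mu)}$ and
\[
Ef(x)=\int_I e^{-ix\cdot\gamma(t)}f(t)\,d\mu(t).
\]
Constants implicit in $\lesssim$ depend only on $d$.

\subsection{Two calculus lemmas}
For $t_1<\dots<t_d$ in $I$, put
\[
J=\det(\gamma'(t_1),\dots,\gamma'(t_d)),\qquad V=\prod_{1\le i<j\le d-1}(t_j-t_i).
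\]
Note that $V$ does not involve $t_d$, and that $V=1$ if $d=2$.

\begin{lemma}\label{jac}
For every $s\in[t_{d-1},t_d]$ we have $J\gtrsim V\,(t_d-s)^{d-1}w(s)^D$. In particular $J>0$.
\end{lemma}

\begin{proof}
Let $G$ be $\phi'$ minus the polynomial of degree at most $d-2$ that agrees with $\phi'$ at $t_1,\dots,t_{d-1}$. Row operations give $J=c_dV G(t_d)$ with $c_d>0$. By Rolle's theorem there are points $t_{d-1}=z_0\ge z_1\ge\dots\ge z_{d-2}$ with $G^{(k)}(z_k)=0$. Since $G^{(d-1)}=w^D>0$, downward induction on $k$ shows that $G^{(k)}\ge0$ to the right of $z_k$. In particular $G^{(k)}(s)\ge0$ for $0\le k\le d-2$. Taylor's formula at $s$ and the monotonicity of $w$ give $G(t_d)\ge(t_d-s)^{d-1}w(s)^D/(d-1)!$.
\end{proof}

The next lemma chooses $s$. Given $c\in I$, write
\begin{equation}\label{W}
m=w(c),\qquad v=w/m,\qquad W(t)=\int_c^t v^{3/2}\,d\mu\quad(t\ge c).
\end{equation}
Since $v\ge1$ to the right of $c$, we have $W(t)\ge\mu[c,t]$.

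\begin{lemma}\label{growth}
If $r>5/2$ and $t>c$, then $W(t)/m\le C_r\max_{c\le s\le t}(t-s)v(s)^r$.
\end{lemma}

\begin{proof}
Call the maximum $H$. Then $v(s)^r\le H/(t-s)$, and $s=c$ gives $t-c\le H$. Hence
\[
\frac{W(t)}m=\int_c^t v(s)^{5/2}\,ds\le\int_0^H(H/y)^{5/(2r)}\,dy=C_rH .\qedhere
\]
\end{proof}

\subsection{The $d$-linear estimate}
Let $I_1,\dots,I_d$ be disjoint compact subintervals of $I$, listed from left to right. The map $\Phi(t_1,\dots,t_d)=\sum_j\gamma(t_j)$ has Jacobian $J>0$ on $I_1\times\dots\times I_d$. It is also injective there. Indeed, $\Phi(t)-\Phi(t')=\sum_j(t_j-t_j')\xi_j$, where $\xi_j$ is the average of $\gamma'$ between $t_j'$ and $t_j$. The determinant of $\xi_1,\dots,\xi_d$ is an average of values of $J$, so these vectors are independent.

Changing variables by $\Phi$, applying Plancherel's theorem and changing back, we get, for bounded $f_j$ supported in $I_j$,
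\begin{equation}\label{planch}
\int_{\R^d}\prod_{j=1}^d|Ef_j|^2\,dx=(2\pi)^d\int\kappa\prod_{j=1}^d|f_j(t_j)|^2\,d\mu(t_j),
\qquad \kappa=\frac{w(t_1)\cdots w(t_d)}{J}.
\end{equation}

\begin{lemma}\label{multi}
Suppose that each gap between consecutive intervals $I_j$ has $\mu$-measure at least $\delta>0$. If $|f_j|\le\mathbf 1_{I_j}$ and $\|f_j\|_1\le\delta$ for all $j$, then
\[
\int_{\R^d}\prod_{j=1}^d|Ef_j|^2\,dx\lesssim\delta^{2d-D}.
\]
\end{lemma}

\begin{proof}
Use \eqref{W} with $c=\max I_{d-1}$, and let $t_j\in I_j$. Then $W(t_d)\ge\delta$. Since $w\le m$ to the left of $c$, each of the $\binom{d-1}2=D-2d+1$ factors of $V$ is at least $\delta/m$. Lemmas~\ref{jac} and~\ref{growth}, with $r=D/(d-1)\ge3$, give
\[
J\gtrsim\Big(\frac\delta m\Big)^{D-2d+1}m^D\Big(\frac{W(t_d)}m\Big)^{d-1}\ge\delta^{D-d-1}m^d\,W(t_d).
\]
Also $w(t_1)\cdots w(t_d)\le m^dv(t_d)$, so $\kappa\lesssim\delta^{d+1-D}v(t_d)/W(t_d)$. Insert this in \eqref{planch}. Each of the first $d-1$ integrations contributes at most $\delta$. By H\"older's inequality, the last one contributes
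\[
\int_{I_d}|f_d|^2\frac vW\,d\mu
\le\Big(\int|f_d|^6\,d\mu\Big)^{1/3}\Big(\int_{I_d}\frac{dW}{W^{3/2}}\Big)^{2/3}
\le\delta^{1/3}(2\delta^{-1/2})^{2/3}\le2 .\qedhere
\]
\end{proof}

\subsection{Cutting into pieces of equal mass}\label{s:cut}
Fix $D+1<q<\infty$. Then $q>2d$, because $D+1-2d=\binom{d-1}2\ge0$. For $R>0$, let $N$ be the least constant such that
\begin{equation}\label{N}
\int_{|x|\le R}|Ef|^q\,dx\le N\|f\|_1^{q-D}\qquad\text{whenever }|f|\le1 .
\end{equation}
It is finite, since $|Ef|\le\|f\|_1\le\mu(I)$. We claim that $N\le C(d,q)$.

Let $|f|\le1$ with $\|f\|_1>0$, and let $K\ge2d$ be an integer. Cut $I$ into $K$ consecutive intervals so that the corresponding pieces $f_1,\dots,f_K$ of $f$ satisfy
\[
\|f_k\|_1=\delta:=\|f\|_1/K .
\]
Since $|f|\le1$, each interval has $\mu$-measure at least $\delta$. Let $\Br(x)$ be the $(2d-1)$st largest of the numbers $|Ef_k(x)|$. Then $\Br\le\delta$, and
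\begin{equation}\label{split}
|Ef|\le2d\max_k|Ef_k|+K\Br .
\end{equation}
List the indices of the $2d-1$ largest numbers in increasing order, and keep the first, the third, and so on. This leaves $d$ indices, no two of them adjacent. Hence
\begin{equation}\label{broad}
\Br^{2d}\le\sum_{\substack{k_1,\dots,k_d\\ k_{j+1}\ge k_j+2}}\ \prod_{j=1}^d|Ef_{k_j}|^2 .
\end{equation}
Lemma~\ref{multi} applies to every term, so
\[
\int\Br^q\le\delta^{q-2d}\int\Br^{2d}\lesssim K^d\delta^{q-D}.
\]
Now integrate the $q$th power of \eqref{split}, bound $\max_k|Ef_k|^q$ by $\sum_k|Ef_k|^q$, and apply \eqref{N} to each $f_k$:
\[
\int_{|x|\le R}|Ef|^q\,dx\le\big((4d)^qKN+C(d,q,K)\big)\,\delta^{q-D}.
\]
Since $\delta=\|f\|_1/K$, this shows that
\[
N\le(4d)^qK^{D+1-q}N+C(d,q,K).
\]
As $q>D+1$, we can choose $K=K(d,q)$ so that $(4d)^qK^{D+1-q}\le1/2$. This proves the claim.

Let $R\to\infty$ and put $1/p=1-D/q$. We obtain $\|E\mathbf 1_S\|_{L^q(\R^d)}\le C(d,q)\mu(S)^{1/p}$ for all measurable $S\subset I$ and all $q\in(D+1,\infty)$. In this open range $p<q$, so Marcinkiewicz interpolation gives $\|Ef\|_{L^q(\R^d)}\le C(d,q)\|f\|_p$. By duality this is Theorem~\ref{main} with $P=q'$ and $Q=p'=q/D$. The remaining case $P=1$ is trivial. \qed

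\section{The endpoint: proof of Theorem \ref{end}}\label{s:end}

Let $d\ge3$ and $q=D+1$, so that $q>2d\ge6$. Keep $I$ and $E$ as above. By duality it suffices to prove, for bounded $f$ with $\|f\|_q=1$, that
\begin{equation}\label{weak}
|\{x:|Ef(x)|>\lambda\}|\lesssim\lambda^{-q},\qquad\lambda>0 .
\end{equation}
We now use pieces of equal mass at all dyadic scales.

\subsection{A telescoping inequality}
Put $u(t)=\int_{\min I}^t|f|\,d\mu$ and $n=2d-1$. For $\delta>0$ and $k\in\mathbb Z$, let $f_k$ be the restriction of $f$ to the interval $\{k\delta\le u<(k+1)\delta\}$. Let $\Br_\delta(x)$ be the $n$th largest of the numbers $|Ef_k(x)|$, and let $S_\delta(x)$ be the sum of the $n$ largest.

Each piece at scale $2\delta$ is the sum of two pieces at scale $\delta$. So $S_{2\delta}$ is at most the sum of the $2n$ largest numbers at scale $\delta$, and therefore $S_{2\delta}\le S_\delta+n\Br_\delta$. Moreover $S_\lambda\le n\lambda$, and $S_\delta=|Ef|$ once $\delta>\|f\|_1$. It follows that
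\begin{equation}\label{tele}
|Ef|\le n\lambda+n\sum_{i\ge0}\Br_{2^i\lambda}.
\end{equation}

Let $\Omega_\delta$ be the set of $t\in I^d$ with $u(t_{j+1})-u(t_j)\ge\delta$ for all $j<d$. Apply \eqref{planch} to each term of \eqref{broad}. The resulting domains of integration are disjoint subsets of $\Omega_\delta$, so
\[
\int\Br_\delta^{2d}\lesssim\Lambda(\delta):=\int_{\Omega_\delta}\kappa\prod_{j=1}^d|f(t_j)|^2\,d\mu(t_j).
\]
We shall prove that
\begin{equation}\label{Lambda}
\Lambda(\delta)\lesssim\delta^{2d-q}.
\end{equation}
Granting this, the $L^{2d}$ norms of the terms $\Br_{2^i\lambda}$ decay geometrically, because $q>2d$. Thus $\int(\sum_i\Br_{2^i\lambda})^{2d}\lesssim\lambda^{2d-q}$. By \eqref{tele} and Chebyshev's inequality, $|\{|Ef|>2n\lambda\}|\lesssim\lambda^{-q}$, which gives \eqref{weak}.

\subsection{A bound for the kernel}
We need a bound for $\kappa$ that decays with an exponent greater than $1$ in every gap. Put $h_j=t_{j+1}-t_j$, so that $V\ge\prod_{j=1}^{d-2}h_j^{\,j}$. Let $G$ and $s$ be as in Lemma~\ref{jac}. The remainder formula for polynomial interpolation gives, for some $\xi\in[t_1,t_d]$,
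\[
G(t_d)=\frac{w(\xi)^D}{(d-1)!}\prod_{j<d}(t_d-t_j)\gtrsim w(t_1)^D\,h_1(t_d-s)^{d-2}.
\]
Take the geometric mean of this bound and the bound $G(t_d)\gtrsim(t_d-s)^{d-1}w(s)^D$, with weights $1/D$ and $1-1/D$. We get
\[
J\gtrsim w(t_1)\,(t_d-s)^\beta w(s)^{D-1}\prod_{j=1}^{d-2}h_j^{\beta_j},
\]
where $\beta=d-1-1/D$, $\beta_1=1+1/D$, and $\beta_j=j$ for $2\le j\le d-2$. These $d-1$ exponents all exceed $1$, and their sum is $D-d$.

Use \eqref{W} with $c=t_{d-1}$. Choose $s$ by Lemma~\ref{growth}, with $r=(D-1)/\beta>(d+2)/2\ge5/2$. Then $(t_d-s)^\beta w(s)^{D-1}\gtrsim m^{D-1}(W(t_d)/m)^\beta$. We also have $h_j\ge\mu[t_j,t_{j+1}]/m$ for $j\le d-2$, and $w(t_2)\cdots w(t_d)\le m^{d-1}v(t_d)$. The powers of $m$ cancel, leaving
\begin{equation}\label{kernel}
\kappa\lesssim v(t_d)\,W(t_d)^{-\beta}\prod_{j=1}^{d-2}\mu[t_j,t_{j+1}]^{-\beta_j}.
\end{equation}

\subsection{Proof of \eqref{Lambda}}
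Let $F(t)^6$ be the supremum of the $\mu$-averages of $|f|^6$ over subintervals of $I$ containing $t$. Then $0<F<\infty$, and $|f|\le F$ almost everywhere. Since $q>6$, the Hardy--Littlewood maximal theorem in the variable $\mu[\min I,t]$ gives $\|F\|_q\lesssim1$. By H\"older's inequality,
\begin{equation}\label{gap}
\mu[t,t']\ge\frac{u(t')-u(t)}{F(t)}\qquad(t<t').
\end{equation}

Insert \eqref{kernel} in $\Lambda(\delta)$ and integrate first in $t_d$, with $c=t_{d-1}$ fixed. On $\Omega_\delta$ we have $W(t_d)\ge\mu[c,t_d]\ge\ell:=\delta/F(c)$. Integrating over the points $t>c$ with $\mu[c,t]\ge\ell$, we find
\begin{align*}
\int|f|^2vW^{-\beta}\,d\mu
&\le\Big(\int|f(t)|^6\mu[c,t]^{-\beta}\,d\mu(t)\Big)^{1/3}\Big(\int W^{-\beta}\,dW\Big)^{2/3}\\
&\lesssim\big(F(c)^6\ell^{1-\beta}\big)^{1/3}\big(\ell^{1-\beta}\big)^{2/3}
=F(c)^{1+\beta}\delta^{1-\beta}.
\end{align*}
Here the first factor was estimated by summing over the sets where $2^i\ell\le\mu[c,t]<2^{i+1}\ell$.

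In each remaining variable use $|f|^2\,d\mu\le F\,du$, and apply \eqref{gap} to each remaining gap. Writing $u_j=u(t_j)$, we obtain
\[
\Lambda(\delta)\lesssim\delta^{1-\beta}\int_{\{u_{j+1}-u_j\ge\delta,\ j\le d-2\}}
F(t_{d-1})^{2+\beta}\prod_{j=1}^{d-2}\frac{F(t_j)^{1+\beta_j}}{(u_{j+1}-u_j)^{\beta_j}}\;du(t_1)\cdots du(t_{d-1}).
\]
The exponents of $F$ add up to $d+(D-d)=D$. So the product of the factors involving $F$ is at most $\sum_{i<d}F(t_i)^D$. In the $i$th term, fix $t_i$ and integrate in the other $d-2$ variables, using the differences $u_{j+1}-u_j\ge\delta$ as coordinates. This gives a factor $\lesssim\prod_j\delta^{1-\beta_j}$. Hence
\[
\Lambda(\delta)\lesssim\delta^{(d-1)-(D-d)}\int F^D|f|\,d\mu\le\delta^{2d-q}\|F\|_q^q\lesssim\delta^{2d-q}.
\]
This proves \eqref{Lambda}, and with it Theorem~\ref{end}. \qed

\section{The unweighted measure: proof of Theorem \ref{eucl}}\label{s:eucl}

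Let $a<t<s<b$, $h=s-t$ and $\varepsilon>0$. By Taylor's formula and the monotonicity of $w$, the arc $\gamma([t,s])$ lies in the parallelepiped with vertex $\gamma(t)$ and edges
\[
h\gamma'(t),\ \dots,\ h^{d-1}\gamma^{(d-1)}(t),\ \ h^d(w(s)^D+\varepsilon)e_d .
\]
Its volume is $h^D(w(s)^D+\varepsilon)$. Put $\theta=\alpha D\le1$. Applying \eqref{box} and letting $\varepsilon\to0$ gives $h\le B(hw(s))^\theta$. Letting $t\to a$, we get
\[
w(s)\ge B^{-1/\theta}(s-a)^{1/\theta-1}.
\]
The right side is nondecreasing in $s$. So every measurable $S\subset(a,b)$ satisfies $\mu(S)\ge\theta(|S|/B)^{1/\theta}$. As $\theta^{-\theta}\le2$, this gives $|S|\le2B\mu(S)^\theta$.

Let $P=1+\alpha$ and $Q=P'/D=P/\theta$. Apply the last inequality to the superlevel sets of $|\widehat g\circ\gamma|$:
\[
\int_a^b|\widehat g\circ\gamma|^P\,dt
\le2BP\int_0^\infty\lambda^{P-1}\mu\{|\widehat g\circ\gamma|>\lambda\}^{P/Q}\,d\lambda
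\le C(d,\alpha)B\,\|\widehat g\circ\gamma\|_{L^{Q,P}(\mu)}^P .
\]
If $\alpha=1/D$, then $d\ge3$ and $Q=P$, and Theorem~\ref{end} finishes the proof. If $\alpha<1/D$, apply Theorem~\ref{main} at two exponents on either side of $P$. Marcinkiewicz interpolation then gives $\|\widehat g\circ\gamma\|_{L^{Q,P}(\mu)}\le C(d,\alpha)\|g\|_{L^P}$. This proves the strong type bound, which implies the $L^{P,1}$ bound.

The converse is the usual Knapp argument, as in \cite{BOS2}. Fix $\eta\in C_c^\infty(\R^d)$ equal to $1$ on $[0,1]^d$. Let $T$ be an affine map taking this cube onto $\Pi$, and let $\widehat g=\eta\circ T^{-1}$. Then $\|g\|_{L^P}=C_1|\Pi|^{1/P'}$ with $C_1=C_1(d,P)$, so
\[
|\{t:\gamma(t)\in\Pi\}|\le\int_a^b|\widehat g\circ\gamma|^Q\,dt\le C_0C_1^Q|\Pi|^\alpha .
\]
Since $Q\le P'$, we have $C_1^Q\le C(d,P)$. \qed

\end{document}
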